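\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbf{H}}
\renewcommand{\epsilon}{\varepsilon}

\title{Fidelity correlations and current inference in the one-dimensional symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric simple exclusion process on $\Z$, started from a flat deterministic configuration of density $\rho$. Its fidelity correlator measures how hard it is to notice, at time $t$, that one particle has been moved by a distance $r$. Hauser et al.~\cite{Hauser} predicted that this correlator decays on a length proportional to $t$, although particles only travel a distance $\sqrt t$. We prove this prediction and find the constant: with $\chi=\rho(1-\rho)$, the correlation length is $(16\chi+o(1))t$, and the correlator is uniformly close to $\chi e^{-r/(16\chi t)}$. We also find the limiting conditional law of the current given the configuration in a window of length of order $t$, and the optimal probability of guessing that current. The main tool is a sharp relative entropy estimate for two tilted exclusion processes, steered towards each other by hidden variables.
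\end{abstract}

\section{Introduction}
Take a lattice gas that conserves the number of particles, start it from a known configuration and let $\mu_t$ be its law at time $t$. Suppose that someone moves a particle from a site $a$ to a site $b$ before showing us the configuration. Whether we can detect this is measured by the overlap
\begin{equation}\label{eq_R_informal}
R_t(a,b)=\sum_{\eta:\ \eta(a)=1,\ \eta(b)=0}\sqrt{\mu_t(\eta)\,\mu_t(\eta^{a,b})},
\end{equation}
where $\eta^{a,b}$ is $\eta$ with the contents of $a$ and $b$ exchanged. At time $0$ the move is always detected and $R_0=0$. Under a Bernoulli product measure of density $\rho$, the overlap is $\rho(1-\rho)$ at every distance.

\begin{question}
How far can a particle be moved at time $t$ before the move becomes detectable?
\end{question}

\subsection{Strong-to-weak symmetry breaking}
The quantity~\eqref{eq_R_informal} is the fidelity correlator of Lessa et al.~\cite{Lessa}, written for a classical state. For such states it coincides with the R\'enyi-1 correlator of~\cite{Liu,Weinstein}. It is the order parameter of \emph{strong-to-weak symmetry breaking}, which is said to occur when the correlator does not decay with the distance. We refer to~\cite{WangReview} for a review and to~\cite{Experiment} for an experiment. The correlator is not linear in $\mu_t$, so its decay length can be very different from that of ordinary correlations.

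\subsection{Predictions for the exclusion process}
Hauser et al.~\cite{Hauser} studied this problem for a spin chain that reduces to the symmetric simple exclusion process (SSEP). In one dimension, they predicted that $R_t$ decays exponentially, with a correlation length that is \emph{linear} in $t$. They related this length to the problem of inferring the number of particles in a region from a measurement of its surroundings, and constructed explicit decoders. Their evidence for the growth of the correlation length consists of numerics for the SSEP, and of computations in a rotor model and in continuum hydrodynamics. Related scaling laws, for the R\'enyi-2 correlator and for conditional mutual information, are studied in~\cite{Shu,WLY,Local}.

One half of the prediction is accessible by standard means, because any statistic that detects the move bounds $R_t$ from above. See~\cite{MW} for bounds of Mermin--Wagner type obtained from explicit tests. The other half says that \emph{no} function of the infinite configuration detects a move over a distance $o(t)$. A central limit theorem for the density field does not give this. The move shifts the height function by one unit, whereas the height fluctuates on the scale $t^{1/4}$. We are not aware of an earlier proof that the correlation length of the SSEP is of order $t$.

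\subsection{Approximate driven dynamics with hidden steering}
We prove the prediction, with the exact constant and scaling function, at every density. To bound $R_t$ from below, we run two tilted copies of the SSEP whose final configurations differ exactly by the move, and estimate the relative entropy of each copy. The optimal tilts are Doob transforms that involve the unknown measure $\mu_t$. We replace them by explicit dynamics whose effective drift is the one given by the macroscopic Gaussian theory.

Several known ideas enter. Weak tilts of the SSEP go back to Kipnis, Olla and Varadhan~\cite{KOV}. Dagallier~\cite{Dagallier} replaces an exact Doob transform by an explicit, macroscopically tuned one and justifies the replacement by a precise relative entropy estimate. Forcing two copies to meet at an entropic cost is the coupling by change of measure of Arnaudon, Thalmaier and Wang~\cite{ATW}. Averaging over a hidden random modification is used by Peres and Sly~\cite{PS} for perturbed lattices. The new ingredient is a steering rule whose state cannot be inferred from either copy alone, together with the filtering estimate that proves this.

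\medskip
Section~\ref{sec_def} states the results. Section~\ref{sec_prelim} collects preliminary estimates and proves the upper bound on $R_t$. The steered dynamics is built in Sections~\ref{sec_first} and~\ref{sec_second}. Section~\ref{sec_scaling} derives the scaling function and solves the inference problem. Two technical lemmas are proved in the appendices.

\section{Definitions and results}\label{sec_def}
\subsection{Model and notation}
\noindent\textbf{The SSEP.} The \emph{bond} $y\in\Z$ is the pair of sites $\{y,y+1\}$. A \emph{family of clocks} $N=(N_y)_{y\in\Z}$ is a family of counting processes without common jumps. It drives a configuration $\eta_s\in\{0,1\}^\Z$: when $N_y$ rings, the contents of $y$ and $y+1$ are exchanged. Under $\Prob$ the clocks are independent Poisson processes of rate one, and $\mu_t$ is the law of $\eta_t$.

Fix $\rho\in(0,1)$ and $C_0<\infty$, and let $\chi=\rho(1-\rho)$. The initial configuration $\zeta$ is deterministic and satisfies
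\begin{equation}\label{eq_flat}
\Big|\sum_{z\in I}(\zeta(z)-\rho)\Big|\leq C_0\qquad\text{for every finite interval }I.
\end{equation}
This covers all non-constant periodic configurations, such as the N\'eel state $\cdots0101\cdots$.

\medskip\noindent\textbf{Current and height.} Let $J_s(y)$ be the net number of particles that have crossed the bond $y$ from left to right by time $s$. A \emph{height function} for $\eta$ is a function $h$ with $h(z-1)-h(z)=\eta(z)-\rho$ for all $z$. Let $h_0$ be the height function of $\zeta$ with $h_0(0)=0$, so that $|h_0|\leq C_0$. Then $h_s=h_0+J_s$ is a height function for $\eta_s$. We write
\[
j_y=\eta(y)-\eta(y+1),\qquad \kappa_y=j_y^2 .
\]
A ring at $y$ adds $j_y=\Delta h(y)$ to $h(y)$, where $\Delta$ is the discrete Laplacian. Throughout, $a<b$ are integers and
\[
r=b-a,\qquad \bar r=r+t,\qquad u^*=\one_{[a,b)} .
\]
Moving a particle from $a$ to $b$ adds $u^*$ to the height.

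\medskip\noindent\textbf{The correlator.} The affinity of two finite measures is $\A(\mu,\nu)=\int\sqrt{d\mu\, d\nu}$. For random variables, $\A$ denotes the affinity of their laws. Let $\mu_t^{a\to b}$ be the image under $\eta\mapsto\eta^{a,b}$ of the restriction of $\mu_t$ to $\{\eta(a)=1,\eta(b)=0\}$. The precise meaning of~\eqref{eq_R_informal} is
\[
R_t(a,b)=\A(\mu_t,\mu_t^{a\to b}).
\]
This is the limit of the sums~\eqref{eq_R_informal} for the marginals of $\mu_t$ on growing intervals.

\medskip\noindent\textbf{Conventions.} Constants $C,c>0$ depend only on $\rho,C_0$ and on the parameters shown as subscripts. The notation $o(1)$ refers to $t\to\infty$ with those parameters fixed. Unless stated otherwise, it is uniform in $\zeta,a,b$.

\subsection{Goal and approach: a pair of tilted dynamics}
We show in Section~\ref{sec_upper} that
\begin{equation}\label{eq_R_height}
R_t(a,b)=\A(h_t,h_t+u^*).
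\end{equation}
If $H$ denotes relative entropy, Jensen's inequality gives, for probability measures $\pi,\mu,\nu$,
\begin{equation}\label{eq_gibbs}
-2\log\A(\mu,\nu)\leq H(\pi|\mu)+H(\pi|\nu).
\end{equation}
The \emph{cost} $\HH(N)$ of a family of clocks on $[0,t]$ is the relative entropy of its law with respect to $\Prob$. Suppose that two families $N,N'$ on one probability space drive configurations $\eta,\eta'$ from $\zeta$, and that their heights satisfy $h'_t=h_t+u^*$ almost surely. Taking for $\pi$ the law of $h'_t$, we obtain
\begin{equation}\label{eq_cost}
-2\log R_t(a,b)\leq \HH(N)+\HH(N').
\end{equation}
Our goal is an explicit pair for which this inequality is asymptotically sharp.

\subsection{Results}
Define
\[
\xi_t=16\chi t .
\]
For the N\'eel state, $\xi_t=4t$.

\begin{theo}[Correlation length and scaling function]\label{theo_main}
Assume~\eqref{eq_flat}.
\begin{enumerate}
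\item For every $\epsilon>0$ there is $t_0$ such that, for all $t\geq t_0$ and all $a<b$,
\begin{equation}\label{eq_main_bounds}
\exp\Big[-(1+\epsilon)\frac{r}{\xi_t}-t^{1/10}\Big]\leq R_t(a,b)\leq\exp\Big[-(1-\epsilon)\frac{r}{\xi_t}\Big].
\end{equation}
In particular, the lower and upper limits of $-r^{-1}\log R_t(a,a+r)$ as $r\to\infty$ are both $(1+o(1))/\xi_t$.
\item One has
\[
\lim_{t\to\infty}\ \sup_{a<b}\Big|R_t(a,b)-\chi\, e^{-r/\xi_t}\Big|=0 .
\]
\end{enumerate}
\end{theo}

The second result concerns inference. We observe $\eta_t$ on the window $B=\{a+1,\dots,b-1\}$ and want to know $J_t(a)$, the number of particles lost by the half-line to its left. Introduce the observable quantity
\[
U=\frac1r\sum_{z\in B}(b-z)\big(\zeta(z)-\eta_t(z)\big).
\]
For $x>0$ and real $v$, let $\pi_{x,v}$ be the probability measure on $\Z$ with $\pi_{x,v}(k)\propto e^{-4x(k+v)^2}$.

\begin{theo}[Optimal inference of the current]\label{theo_inference}
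Let $t\to\infty$ with $r/\xi_t\to x\in(0,\infty)$.
\begin{enumerate}
\item The total variation distance between $\pi_{x,U}$ and the conditional law of $J_t(a)$ given $\eta_t|_B$ tends to $0$ in probability.
\item The largest probability of guessing $J_t(a)$ from $\eta_t|_B$ tends to $\operatorname{erf}(\sqrt x)$. The integer nearest to $-U$ achieves this limit.
\item Let $Z_x$ be a centred Gaussian variable of variance $1/(8x)$, and let $\operatorname{Ent}$ denote Shannon entropy. The conditional mutual information across $B$ satisfies
\[
\liminf\ I\big(\eta_t|_{(-\infty,a]}\,;\,\eta_t|_{[b,\infty)}\ \big|\ \eta_t|_B\big)\geq\E\big[\operatorname{Ent}(\pi_{x,Z_x})\big]>0 .
\]
\end{enumerate}
\end{theo}
Explicit decoders appear in~\cite{Hauser}, and we claim no novelty for the estimator itself. The content of item 2 is that no other estimator does better. Both theorems rest on the following estimate.

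\begin{theo}[Relative entropy estimate]\label{theo_entropy}
Let $\epsilon>0$. For all large $t$ and all $a<b$, the following hold.
\begin{enumerate}
\item There are clocks $N,N'$ such that
\[
\HH(N)+\HH(N')\leq(1+\epsilon)\frac{2r}{\xi_t}+\epsilon
\]
and such that, with probability at least $1-\epsilon\bar r/t$, one has $h'_t=h_t+u^*$ at all bonds at distance more than $t^{1/5}+1$ from $\{a,b\}$.
\item There are clocks $N,N'$ such that $h'_t=h_t+u^*$ almost surely and
\[
\HH(N)+\HH(N')\leq(1+\epsilon)\frac{2r}{\xi_t}+t^{1/10}.
\]
\end{enumerate}
\end{theo}
Item 2 and~\eqref{eq_cost} give the lower bound in~\eqref{eq_main_bounds}.

\subsection{Heuristics and structure of the proof}
On large scales, the height solves the heat equation with an additive white noise of variance $2\chi$. Adding a uniform drift $\pm1/(2t)$ on $r$ bonds during a time $t$ costs an entropy $r/(16\chi t)$. Two copies with opposite drifts end one unit apart, at a total cost $2r/\xi_t$. On the lattice, a uniform tilt only produces this shift on average.

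\medskip\noindent\textbf{Step 1: hidden steering.} We tilt the two copies only where their heights still agree. If these bonds form a fraction $m(s)$ of $[a,b)$, the choice $m(s)\approx1-s/t$ requires a tilt of order $1/(t\,m(s))$. An observer who knows where the tilt acts would count a cost proportional to $m(s)$ times the square of the tilt, which is too large. However, $\HH(N)$ only involves the conditional expectation of the tilt given $N$. If the tilted bonds cannot be located from $N$, the factor $m(s)$ becomes $m(s)^2$ and the optimal cost is recovered. We ensure this by allowing the two copies to differ only at a sparse, hidden set of coloured sites (Section~\ref{sec_first}).

\medskip\noindent\textbf{Step 2: removing the mismatch.} Step 1 leaves a fraction of order $\alpha^2$ of wrong heights, and a time of order $\alpha t$ to correct them. A stronger tilt does so at a cost of order $\alpha\log^2(1/\alpha)\,\bar r/t$ (Section~\ref{sec_second}).

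\medskip\noindent\textbf{Step 3: the case of equality.} The upper bound on $R_t$ is a Cauchy--Schwarz inequality. Since it matches the lower bound, the two vectors in that inequality are nearly equal. This identifies the likelihood ratio of a height shift (Section~\ref{sec_scaling}).

\subsection{Discussion and perspectives}
\paragraph{Very large distances.} For $r\gg t$ we obtain the rate of decay but not the prefactor. The term $t^{1/10}$ in~\eqref{eq_main_bounds} comes from a crude treatment of the two endpoints.

\paragraph{Other diagnostics.} Theorem~\ref{theo_inference} shows that conditional mutual information persists over distances of order $t$. We do not prove a matching upper bound. We also do not treat the R\'enyi-2 correlator, whose correlation length is predicted in~\cite{Hauser} to be half as large.

\paragraph{Other models.} The construction uses that the difference of two coupled heights evolves as a voter model. This is specific to the nearest-neighbour SSEP in one dimension.

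\section{Preliminaries: local equilibrium and the upper bound}\label{sec_prelim}
\subsection{Standard tools}
Let $p_s=e^{s\Delta}$, identified with its convolution kernel, and let $\nabla$ be the discrete gradient. We use
\begin{equation}\label{eq_heat}
\|p_s\|_2^2+\|\nabla p_s\|_1\leq C(1+s)^{-1/2},\qquad \|\nabla p_s\|_\infty\leq C(1+s)^{-1}.
\end{equation}
Summation by parts gives $\|p_s\zeta-\rho\|_\infty\leq C(1+s)^{-1/2}$. We also use the self-duality of the SSEP and Liggett's inequality~\cite[Theorem VIII.1.1 and Proposition VIII.1.7]{Liggett}. For a deterministic initial configuration $\eta$ and a finite set $A$, they give
\begin{equation}\label{eq_liggett}
\E^\eta\Big[\prod_{z\in A}\eta_s(z)\Big]=\E^A\Big[\prod_{z\in A_s}\eta(z)\Big]\leq\prod_{z\in A}p_s\eta(z),
\end{equation}
where $A_s$ is the SSEP started from $A$. The same holds with $1-\eta$ in place of $\eta$.

Suppose that clocks $N$ have bounded intensities $1+\beta_y(s)$ in some filtration. Let $\F_s$ be the natural filtration of $N$, and let $\Phi(\beta)=(1+\beta)\log(1+\beta)-\beta$. Then
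\begin{equation}\label{eq_girsanov}
\HH(N)\leq\int_0^t\sum_y\E\,\Phi\big(\E[\beta_y(s)|\F_s]\big)\,ds .
\end{equation}
For finitely many clocks this is Girsanov's formula in their natural filtration~\cite[Chapters II and VI]{Bremaud}. The general case follows by Jensen's inequality, taking the supremum over finite subfamilies. Note that $\Phi(\beta)\leq\beta^2$, and that $\Phi(\beta)\sim\beta^2/2$ as $\beta\to0$. Finally, we write $\tilde N_y(s)=N_y(s)-s$.

\begin{lemm}\label{lemm_exchange}
Under $\Prob$, the laws of $\eta_s$ and $\eta_s^{z,z'}$ are at total variation distance at most $C|z-z'|(1+s)^{-1/2}$. Moreover, $\eta_s(z+\cdot)$ converges in law to the Bernoulli product measure of density $\rho$ as $s\to\infty$, uniformly in $z$ and $\zeta$.
\end{lemm}
\begin{proof}
Realise the dynamics with clocks of rate two, a fair coin deciding at each ring whether the exchange takes place. Trace the contents of $z$ and $z'$ backwards from time $s$. Until a clock rings on a bond joining them, their distance is a symmetric random walk, and such a ring acts as a jump from $1$ to $0$. It therefore occurs with probability at least $1-C|z-z'|(1+s)^{-1/2}$. Reversing the coin of the first such ring preserves the measure and turns $\eta_s$ into $\eta_s^{z,z'}$. This proves the first claim.

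Every limit point of the laws of $\eta_s(z+\cdot)$ is thus exchangeable. It has density $\rho$, and non-positive covariances by~\eqref{eq_liggett}. De Finetti's theorem shows that it is the product measure.
\end{proof}

\subsection{The summed current}
\begin{lemm}\label{lemm_current}
Let $t\geq1$ and $S=\sum_{a\leq y<b}J_t(y)$. Under $\Prob$, one has $|\E S|\leq C\sqrt t$ and $\operatorname{Var}S\leq tr$. For $\theta=\pm1/(4\chi t)$,
\begin{equation}\label{eq_mgf}
\log\E\, e^{\theta(S-\E S)}\leq(1+o(1))\,r/\xi_t .
\end{equation}
If $r/t$ converges in $(0,\infty)$, then $S/\sqrt{2\chi tr}$ converges in law to a standard Gaussian.
\end{lemm}
\begin{proof}
Let $\phi_s=p_{t-s}u^*$. From $dh(y)=\Delta h(y)\,ds+j_y\,d\tilde N_y$ we get
\[
S=\sum_y(\phi_0-u^*)(y)h_0(y)+\sum_y\int_0^t\phi_s(y)\,j_y(s-)\,d\tilde N_y(s).
\]
The first term is $O(\sqrt t)$. The second is a martingale with jumps bounded by $1$ and bracket
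\[
V=\int_0^t\sum_y\phi_s(y)^2\kappa_y(s)\,ds .
\]
We have $r-C\sqrt t\leq\sum_y\phi_s(y)^2\leq r$. Hence $V\leq tr$, and Lemma~\ref{lemm_exchange} gives $\E V\leq(2\chi+o(1))tr$, with equality when $r\gg\sqrt t$.

We next show that $V$ is concentrated. Let $F=\sum_yw_y\kappa_y$ with $0\leq w\leq1$ and $\|w\|_1\leq r$, and set $F_\tau(\eta)=\E^\eta F(\eta_\tau)$. Run the processes from $\eta$ and $\eta^{y,y+1}$ with the same rate two clocks and the same coins, except that opposite coins are used the first time a clock rings between the two discrepancies. The discrepancies then disappear. Until then, each follows a random walk with kernel $p_s$. Therefore $g_y=\sup_\eta|F_\tau(\eta^{y,y+1})-F_\tau(\eta)|$ satisfies
\[
\sup_yg_y\leq C(1+\tau)^{-1/2},\qquad\sum_yg_y\leq Cr .
\]
For $s\leq t$, the martingale $\sigma\mapsto F_{s-\sigma}(\eta_\sigma)$ thus has bounded jumps and bracket at most $Cr\sqrt t$. It follows that $\log\E\exp[k(F(\eta_s)-\E F(\eta_s))]\leq Ck^2r\sqrt t$ for $|k|\leq1$. By Jensen's inequality in time,
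\begin{equation}\label{eq_V}
\log\E\, e^{k(V-\E V)}\leq Ck^2t^{5/2}r\quad(|k|\leq1/t),\qquad\operatorname{Var}V\leq Ct^{5/2}r .
\end{equation}
The Gaussian limit now follows from the martingale central limit theorem.

Fix conjugate exponents $A,A'>1$. For large $t$, the exponential martingale with parameter $A\theta$ gives $\E\exp[A\theta(S-\E S)-A^3\theta^2V/2]\leq1$. By H\"older's inequality and~\eqref{eq_V},
\[
\log\E\, e^{\theta(S-\E S)}\leq\frac1{A'}\log\E\, e^{A'A^2\theta^2V/2}\leq(A^2+o(1))\,\chi\theta^2tr .
\]
Since $\chi\theta^2t=1/\xi_t$ and $A>1$ is arbitrary, this is~\eqref{eq_mgf}.
\end{proof}

\subsection{The upper bound}\label{sec_upper}
Fix $t\geq1$. By Lemma~\ref{lemm_current} and the Borel--Cantelli lemma, the averages of $J_t$ over $[1,n^2]$ and over $[-n^2,-1]$ tend to $0$ almost surely as $n\to\infty$. The configuration $\eta_t$ determines $J_t$ up to a constant, and either limit fixes that constant. Thus $h_t$ is an injective measurable function of $\eta_t$, and moving a particle from $a$ to $b$ adds $u^*$ to this function. Moreover, $h_t+u^*$ is a height function exactly when $\eta_t(a)=1$ and $\eta_t(b)=0$. This proves~\eqref{eq_R_height}.

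The Cauchy--Schwarz inequality gives $\A(\mu,\nu)^2\leq\mu(e^F)\nu(e^{-F})$ for any function $F$. With $F=\theta S$ and $\theta=1/(4\chi t)$, so that $\theta r=4r/\xi_t$, we find
\begin{equation}\label{eq_upper}
\A(S,S+r)^2\leq e^{-\theta r}\,\E[e^{\theta S}]\,\E[e^{-\theta S}]\leq\exp\big[-(2-o(1))\,r/\xi_t\big].
\end{equation}
Applying a map to two random variables can only increase their affinity. Hence $R_t(a,b)\leq\A(S,S+r)$, which proves the upper bound in~\eqref{eq_main_bounds}.

\section{The steered dynamics and its relative entropy}\label{sec_first}
We now construct the pair $(N,N')$ of Theorem~\ref{theo_entropy}. Its law is $\Q$, with expectation $\E_\Q$. Write
\[
u=h'-h,\qquad\delta=u-u^*,\qquad\text{so that}\quad u(z)-u(z-1)=\eta(z)-\eta'(z).
\]
A \emph{discrepancy} is a site where $\eta\neq\eta'$. A \emph{common} ring is a simultaneous ring of $N_y$ and $N'_y$.

\subsection{Definition of the first phase}
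Fix $\alpha\in(0,1/10)$ and $q\in(0,1)$. Set $t_1=(1-\alpha)t$ and $s_1=(1-\alpha^2)t_1$. For $s\leq s_1$, let
\[
m(s)=1-\frac s{t_1},\qquad\lambda(s)=\frac1{2\chi(t_1-s)},\qquad\gamma(s)=\frac{\lambda(s)}{q^2}.
\]
Then $m'=-2\chi\lambda m$, $m(s_1)=\alpha^2$ and $\lambda\leq C_\alpha/t$. We take $t$ so large that $\gamma\leq1/2$.

Let $\ell=\lfloor t^{3/4}\rfloor$. Cut $[a,b)$ into consecutive blocks $B_1,\dots,B_{\lfloor r/\ell\rfloor}$ of length $\ell$ and a shorter remainder. At time $0$, each site of $B_i$ independently receives the colour $i$ with probability $q$. All other sites are uncoloured. Define
\[
u^i(y)=\sum_{z\leq y}\one\{z\text{ has colour }i\}\big(\eta(z)-\eta'(z)\big).
\]
On $[0,s_1]$, the clocks of a bond $y$ ring according to its current type.
\begin{itemize}
\item The bond is an \emph{$i$-contact} if both its sites are discrepancies of colour $i$. Then $N_y$ and $N'_y$ ring separately, each at rate $1$.
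\item The bond is \emph{$i$-fertile} if both its sites have colour $i$, neither is a discrepancy, $\kappa_y=1$ and $u^i(y)=0$. Then common rings occur at rate $1-\gamma/2$. In addition, at rate $\gamma$, the clock $N'_y$ rings alone if $j_y=1$, and the clock $N_y$ rings alone if $j_y=-1$.
\item On every other bond, common rings occur at rate $1$.
\end{itemize}
A common ring also exchanges the colours of the two sites. A solitary ring removes the two discrepancies of a contact. On an $i$-fertile bond, it creates two discrepancies and changes $u^i(y)$ from $0$ to $1$.

All discrepancies are therefore coloured, so that $u=\sum_iu^i$. Let $f^i_y$ be the indicator that $y$ is $i$-fertile. The rules show that $u^i$ takes values in $\{0,1\}$, and that $u^i(y)$ flips at rate
\begin{equation}\label{eq_voter}
\#\{y'=y\pm1:\ u^i(y')\neq u^i(y)\}+\gamma f^i_y .
\end{equation}
Thus $u^i$ is a voter model with additional births. The intensities of $N_y$ and $N'_y$ are respectively
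\begin{equation}\label{eq_intensities}
1-\frac\gamma2\,j_y\sum_if^i_y\qquad\text{and}\qquad1+\frac\gamma2\,j_y\sum_if^i_y .
\end{equation}

\begin{prop}\label{prop_first}
For each of $N$ and $N'$, the contribution of $[0,s_1]$ to the right-hand side of~\eqref{eq_girsanov} is at most
\begin{equation}\label{eq_first_cost}
\Big(\frac1{1-\alpha}+C_\alpha\sqrt q+o(1)\Big)\frac r{\xi_t}.
\end{equation}
Moreover, for large $t$ and at time $s_1$,
\begin{equation}\label{eq_first_mismatch}
\E_\Q\|\delta\|_1\leq2\alpha^2\bar r,\qquad\sum_y\E_\Q(u(y)-2)_+\leq rt^{-10},\qquad\sup_y\E_\Q(u(y)-2)_+\leq1 .
\end{equation}
\end{prop}
The rest of the section proves this proposition. Exchanging $N$ with $N'$ and particles with holes leaves the rules unchanged. It is therefore enough to estimate the cost of $N$.

\subsection{Reduction to one block}
Give each site a label at time $0$, and let the rings of $N$ exchange the labels. Each label keeps its colour and its value of $\eta$. Let $\F_s$ be the natural filtration of $N$, and let $\X^i_s\subset\F_s$ be generated by the trajectories of the labels that start in $B_i$. The \emph{state of block $i$} consists of the positions and colours of these labels, and of the set of those that carry a discrepancy.

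Define a reference law $\Q^0$, with expectation $\E^0$, by changing the rate of common rings on fertile bonds to $1$ if $j_y=1$, and to $1-\gamma$ if $j_y=-1$. The flip rates~\eqref{eq_voter} are unchanged. Under $\Q^0$, the clocks $N$ have intensity one in the full filtration. They are thus Poisson, and independent of the colours of the labels.

One can realise $\Q^0$ by first sampling $N$, and then using independent auxiliary variables for each block. These give the colours and the solitary rings of $N'$, and decide which rings of $N$ on fertile bonds are solitary. The history of block $i$ up to time $s$ is a function of $\X^i_s$ and of its own auxiliary variables.

The density of $\Q$ with respect to $\Q^0$ up to time $s$ is $\prod_iL^i_s$, where $L^i_s$ is the Girsanov factor of the common rings on $i$-fertile bonds. It depends only on the history of block $i$. Bayes' formula gives
\begin{equation}\label{eq_bayes}
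\E_\Q[f^i_y(s)|\F_s]=\frac{\E^0[f^i_y(s)L^i_s|\X^i_s]}{\E^0[L^i_s|\X^i_s]},\qquad\E^0[f^i_y(s)|\F_s]=\E^0[f^i_y(s)|\X^i_s].
\end{equation}
A bond that carries a label of $B_i$ is never fertile or a contact for another block. Hence the state of block $i$ is an autonomous Markov process under both laws, and its law under $\Q$ has density $L^i_s$ with respect to its law under $\Q^0$. There are at most $\ell$ bonds that are $i$-fertile, so
\begin{equation}\label{eq_L2}
\E^0[(L^i_s)^2]\leq\exp\big[C\gamma(s_1)^2\ell t\big]=1+o(1),\qquad\text{whence}\quad\E^0|L^i_s-1|=o(1).
\end{equation}

\subsection{The filtering estimate}
\begin{lemm}\label{lemm_filter}
Uniformly in $i$ and in $s\in[\sqrt t,s_1]$,
\begin{align}
\sum_{y\in B_i}\E^0[1-u^i_s(y)]&=(m(s)+o(1))\,\ell,\label{eq_mean}\\
\sum_y\E^0\Big[\big(q^{-2}\,\E^0[f^i_y(s)|\F_s]\big)^2\Big]&\leq\big(2\chi m(s)^2+C_\alpha\sqrt q+o(1)\big)\,\ell .\label{eq_filter}
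\end{align}
\end{lemm}
\begin{proof}
We drop the index $i$ from $B_i$, $u^i$ and $f^i$, and only count discrepancies of colour $i$. Let $v=1-u$, and let $\omega_y$ be $q^{-2}$ times the indicator that both sites of the bond $y$ have colour $i$. Then
\begin{equation}\label{eq_f}
q^{-2}f_y\leq\kappa_y\omega_yv(y),
\end{equation}
with equality if the bond carries no discrepancy. Also, $\E^0[\omega_y|\F_s]$ is the indicator that both labels on the bond come from $B$.

Let $B^\circ$ be the set of points of $B$ at distance at least $t^{2/3}$ from its complement. Each label is a simple random walk, forwards and backwards in time. Hence any fixed number of sites around a point of $B^\circ$ carry labels of $B$ with probability $1-o(1)$. Likewise, the expected number of labels of $B$ outside $B^\circ$ is $o(\ell)$.

\medskip\noindent\emph{(a) Discrepancies are rare.} Let $D_s=\|\nabla u_s\|_1$ be their number. For a finitely supported $w\in\{0,1\}^\Z$, let $n_\tau(w)=\E\|\nabla w_\tau\|_1$, where $w_\tau$ is the voter model started from $w$. The graphical construction of the voter model is additive. So if $w(y)=0$, then $n_\tau(w+\one_{\{y\}})\leq n_\tau(w)+n_\tau(\one_{\{0\}})$. Started from one point, the voter model is an interval whose length is a symmetric walk absorbed at $0$. Thus $n_\tau(\one_{\{0\}})\leq C(1+\tau)^{-1/2}$.

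By~\eqref{eq_f}, the expected birth rate $\gamma\sum_y\E^0f_y$ is at most $\lambda\ell$. Differentiating $\E^0n_{s-\sigma}(u_\sigma)$ in $\sigma$ gives, for all $s\leq s_1$,
\begin{equation}\label{eq_D}
\E^0D_s\leq C\ell\int_0^s\frac{\lambda(\sigma)\,d\sigma}{\sqrt{1+s-\sigma}}\leq\frac{C_\alpha\ell}{\sqrt t}.
\end{equation}
The constant does not depend on $q$.

\medskip\noindent\emph{(b) The mean profile.} Set $e(y)=q^{-2}f_y-2\chi v(y)$, so that $|e|\leq C_q$. By~\eqref{eq_voter},
\[
dv=(\Delta v-2\chi\lambda v-\lambda e)\,ds-dM,
\]
where $M(y)$ is the compensated sum of the jumps of $u(y)$. Since $v_0=1$, we have $v_s=m(s)-\mathcal E_s-\mathcal M_s$ with
\[
\mathcal E_s=\int_0^s\frac{m(s)}{m(\sigma)}\lambda(\sigma)\,p_{s-\sigma}e_\sigma\,d\sigma,\qquad\mathcal M_s=\int_0^s\frac{m(s)}{m(\sigma)}\,p_{s-\sigma}\,dM_\sigma .
\]
We claim that
\begin{equation}\label{eq_E}
\sum_{y\in B}\E^0|\mathcal E_s(y)|=o(\ell).
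\end{equation}
This implies~\eqref{eq_mean}. As $\lambda\leq C_\alpha/t$, we may restrict the integral to $\sqrt t\leq\sigma\leq s-\sqrt t$. We may also replace $e$ by $e\one_{B^\circ}$, at a cost $O(t^{2/3})$. Fix an integer $k$, and let $\mathsf A_k$ denote the average over $k$ consecutive bonds. By~\eqref{eq_heat}, for any summable $g$,
\[
\|p_\tau g\|_1\leq\|\mathsf A_kg\|_1+Ck\tau^{-1/2}\|g\|_1 .
\]
On $k$ consecutive bonds that carry no discrepancy, $v$ is constant and $e=v\,(\kappa\omega-2\chi)$. Therefore
\[
\E^0\|\mathsf A_k(e_\sigma\one_{B^\circ})\|_1\leq\sum_{y\in B^\circ}\E^0\big|\mathsf A_k(\kappa\omega-2\chi)(y)\big|+C_qk(1+\E^0D_\sigma).
\]
By Lemma~\ref{lemm_exchange}, the occupations and colours near $y\in B^\circ$ converge to independent Bernoulli variables of parameters $\rho$ and $q$. Under that law, the variables $\kappa_y\omega_y$ are $1$-dependent with mean $2\chi$. With~\eqref{eq_D}, the right-hand side is at most $(C_qk^{-1/2}+o(1))\ell$. Letting $k\to\infty$ after $t\to\infty$ proves~\eqref{eq_E}.

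\medskip\noindent\emph{(c) The martingale is almost invisible.} Let $K_z(\sigma)$ be the expected jump of $u(z)$ at a ring of $N_z$ at time $\sigma$, given the full past. Then $d\langle M(z),\tilde N_{z'}\rangle=\one_{z=z'}K_z\,d\sigma$. If $\iota_z$ is the indicator of a discrepancy at $z$, then
\[
|K_z|\leq\iota_z+\iota_{z+1}+\gamma f_z .
\]
Every centred variable in $L^2(\F_s)$ is a stochastic integral with respect to $\tilde N$. Testing $\mathcal M_s(y)$ against such integrals gives
\[
\E^0[\mathcal M_s(y)|\F_s]=\sum_z\int_0^s\frac{m(s)}{m(\sigma)}\,p_{s-\sigma}(y-z)\,\hat K_z(\sigma)\,d\tilde N_z(\sigma),
\]
where a hat denotes predictable projection on $(\F_\sigma)$. A discrepancy sits on a coloured label, and the colours are independent of $N$. Hence $\hat\iota_z\leq q$; this is the purpose of the sparse colouring. It follows that
\[
\hat K_z^2\leq3q(\hat\iota_z+\hat\iota_{z+1})+3\gamma^2\hat f_z .
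\]
By~\eqref{eq_heat} and~\eqref{eq_D},
\[
\sum_y\E^0\Big[\E^0[\mathcal M_s(y)|\F_s]^2\Big]\leq\int_0^s\|p_{s-\sigma}\|_2^2\big(6q\,\E^0D_\sigma+3\gamma^2\ell\big)\,d\sigma\leq(C_\alpha q+o(1))\ell .
\]
Together with~\eqref{eq_E} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq_v_filter}
\sum_{y\in B}\E^0\big|\E^0[v_s(y)|\F_s]-m(s)\big|\leq(C_\alpha\sqrt q+o(1))\ell .
\end{equation}

\medskip\noindent\emph{(d) Averaging the colours.} We show that, at time $s$,
\begin{equation}\label{eq_colours}
\sum_{y\in B^\circ}\E^0\big|\E^0[(\omega_y-1)v(y)|\F_s]\big|=o(\ell).
\end{equation}
Let $\varsigma_y$ be the sign of the conditional expectation. Cut $B^\circ$ into intervals $I$ of $k$ bonds and a negligible remainder. If $I$ carries no discrepancy, then $v$ is constant on $I$. So the contribution of $I$ is at most
\[
\E^0\Big|\sum_{y\in I}\varsigma_y(\omega_y-1)\Big|+C_qk\,\Q^0(I\text{ carries a discrepancy}).
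\]
Given $\F_s$, and if all labels on $I$ come from $B$, the variables $\omega_y-1$ are centred and $1$-dependent. The first term is thus at most $C_q\sqrt k+o(1)$. Summing over $I$, using~\eqref{eq_D} and letting $k\to\infty$ proves~\eqref{eq_colours}.

Finally, let $Y_y=\E^0[\omega_yv(y)|\F_s]\in[0,1]$. By~\eqref{eq_f}, the left-hand side of~\eqref{eq_filter} is at most
\[
\sum_y\E^0[\kappa_yY_y^2]\leq m(s)^2\sum_{y\in B^\circ}\E^0\kappa_y+2\sum_{y\in B^\circ}\E^0|Y_y-m(s)|+o(\ell).
\]
Lemma~\ref{lemm_exchange}, \eqref{eq_v_filter} and~\eqref{eq_colours} conclude the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_first}}
By~\eqref{eq_bayes}, \eqref{eq_L2} and $\sum_yf^i_y\leq\ell$,
\[
\sum_y\E_\Q\big|\E_\Q[f^i_y|\F_s]-\E^0[f^i_y|\F_s]\big|\leq\ell\,\E^0\big|L^i_s-\E^0[L^i_s|\X^i_s]\big|=o(\ell).
\]
The sums inside the expectations in Lemma~\ref{lemm_filter} depend only on the history of block $i$, and are bounded by $q^{-4}\ell$. Hence~\eqref{eq_mean} and~\eqref{eq_filter} hold with $\E_\Q$ in place of $\E^0$ everywhere.

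Given $\F_s$, a bond can be $i$-fertile for at most one value of $i$, and $j_y$ is known. Times $s\leq\sqrt t$ contribute $o(1)\,r/t$ to~\eqref{eq_girsanov}. By~\eqref{eq_intensities}, the contribution of $[0,s_1]$ is therefore at most
\[
(1+o(1))\,r\int_0^{s_1}\frac{\lambda(s)^2}8\big(2\chi m(s)^2+C_\alpha\sqrt q\big)\,ds+o(1)\frac rt .
\]
Since $\lambda m=1/(2\chi t_1)$, this gives~\eqref{eq_first_cost}.

Let $\Xi_i$ be the largest distance from $B_i$ reached by one of its labels before time $s_1$. Then $u^i(y)=0$ whenever $\operatorname{dist}(y,B_i)>\Xi_i$. A union bound under $\Q^0$, the Cauchy--Schwarz inequality and~\eqref{eq_L2} give
\[
\Q(\Xi_i\geq n)\leq C\ell\exp[-c\min(n^2/t,n)].
\]
By~\eqref{eq_mean}, $\E_\Q\|u^i_{s_1}-\one_{B_i}\|_1\leq(\alpha^2+o(1))\ell$. Summing over the blocks and adding the remainder gives the first bound in~\eqref{eq_first_mismatch}. At most two blocks are at distance less than $\ell/3$ from a given $y$. Hence
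\[
(u(y)-2)_+\leq\sum_i\one\{\Xi_i\geq\operatorname{dist}(y,B_i)\geq\ell/3\},
\]
and the other two bounds follow from the tail estimate on $\Xi_i$.\qed

\section{Removing the mismatch}\label{sec_second}
\subsection{Definition of the second phase}
From time $s_1$ on we forget the colours. Write $\tau=t-s$, and note that $\alpha t\leq t-s_1\leq2\alpha t$. For a constant $A\geq1$ depending only on $\rho$ and chosen below, let
\[
G=\lceil A\log(t/\tau)\rceil,\qquad\Lambda(s)=\frac{60\,G}\tau\quad\text{if }\tau\geq t^{1/10},
\]
and let $\Lambda(s)=0$ if $\tau<t^{1/10}$.

We use the basic coupling. If the two sites of a bond are discrepancies of opposite signs, its two clocks ring separately at rate $1$. All other bonds have common rings at rate $1$. In addition, $N'_y$ rings alone at rate $\Lambda(s)$ whenever $y$ is \emph{available}, which means that such a ring would decrease $|\delta(y)|$.

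Under the basic coupling, $u(y)$ jumps to the value of each differing neighbour at rate $1$. The only exception is when it lies strictly between its two neighbours, in which case it does not move. The generator $\mathcal L$ of the basic coupling therefore satisfies
\begin{equation}\label{eq_convex}
\mathcal L\,\psi(u(y))\leq\Delta[\psi(u)](y)\qquad\text{for every convex }\psi .
\end{equation}
The additional rings move $u(y)$ towards $u^*(y)\in\{0,1\}$. Hence $u$ stays non-negative. By~\eqref{eq_convex} with $\psi(u)=(u-2)_+$, the last two bounds in~\eqref{eq_first_mismatch} remain valid up to time $t$.

In the first phase, the extreme coloured sites move outwards at rate at most $1$. In the second, the same is true of the extreme points of $[a,b]\cup\operatorname{supp}u$. So $\delta_s$ vanishes outside $[a-\Xi^-,b+\Xi^+]$, where $\Xi^\pm$ are dominated by Poisson variables of mean $t$. Consequently,
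\begin{equation}\label{eq_support}
\sum_y\Q(\delta_s(y)\neq0)^{1/2}\leq C\bar r,\qquad s\leq t .
\end{equation}

The steering cannot act inside a long run of particles or of holes. The next lemma, proved in Appendix~\ref{app_runs}, shows that such runs are rare.
\begin{lemm}\label{lemm_runs}
There is $c>0$, depending only on $\rho$, such that the following holds for large $t$. For $s\in[t/2,t]$ and any interval $I$ of $n\leq\log^2t$ sites,
\[
\Q(\eta'_s\text{ is constant on }I)\leq4e^{-cn}+t^{-20}.
\]
The same bound holds for $\eta_s$.
\end{lemm}

\subsection{Decay of the mismatch}
Let $d(y)$ be the distance from $y$ to $\partial=\{a-1,a,b-1,b\}$. For $w\geq1$, define
\[
\varphi_w(y)=\min(d(y)/w,1),\qquad W_w(s)=\sum_y\varphi_w(y)\,\E_\Q|\delta_s(y)| .
\]
\begin{prop}\label{prop_decay}
Let $\bar\tau=\max(\tau,t^{1/10})$. For large $t$, all $s\in[s_1,t]$ and all $w\geq1$,
\begin{equation}\label{eq_decay}
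W_w(s)\leq C\bar r\,\frac{\bar\tau^2}{t^2}+\frac{C\bar\tau}w,\qquad\E_\Q\|\delta_s\|_1\leq C\bar r\,\frac{\bar\tau^2}{t^2}+C\sqrt{\bar\tau}.
\end{equation}
The constant $C$ does not depend on $\alpha$ or $q$.
\end{prop}
\begin{proof}
If $\varphi_w(y)>0$, then $u^*$ is constant on $\{y-1,y,y+1\}$, so~\eqref{eq_convex} applies to $|\delta(y)|$. Moreover, $\Delta\varphi_w\leq(2/w)\one_\partial$ and $\E_\Q|\delta(y)|\leq3$. Summation by parts gives
\begin{equation}\label{eq_W_derivative}
W_w'(s)\leq\frac Cw-\Lambda(s)\,\E_\Q\Big[\sum_{y\text{ available}}\varphi_w(y)\Big].
\end{equation}
Assume $\tau\geq t^{1/10}$. Call $y$ \emph{bad} if $\eta'$ is constant on some $G$ consecutive sites within distance $3G$ of $y$. By Lemma~\ref{lemm_runs}, we can fix $A$ so that this has probability at most $C(\tau/t)^4$.

We claim that if $\delta(y)\neq0$, $d(y)\geq4G$ and $y$ is not bad, then there is an available bond within distance $2G$ of $y$. Suppose $\delta(y)<0$; the other case is symmetric. Let $I=[y_1,y_2]$ be the largest interval containing $y$ on which $\delta<0$. A bond of $I$ is available when $\eta'$ equals $(1,0)$ on it.
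\begin{itemize}
\item Suppose that $I$ contains $[y,y+2G]$ or $[y-2G,y]$. Among the sites of these bonds, the first $G$ include a particle of $\eta'$ and the last $G$ include a hole. The pattern $(1,0)$ occurs between them.
\item Otherwise $I\subset(y-2G,y+2G)$, and $u^*$ is constant on $[y_1-1,y_2+1]$. Then $u(y_1)<u(y_1-1)$ forces $\eta'(y_1)=1$, and $u(y_2+1)>u(y_2)$ forces $\eta'(y_2+1)=0$. Again the pattern occurs in $I$.
\end{itemize}
This proves the claim. The available bond $y'$ satisfies $\varphi_w(y)\leq2\varphi_w(y')$, and it serves at most $5G$ values of $y$.

Now use $|\delta|\leq2\cdot\one_{\delta\neq0}+(u-2)_+$. The bonds with $d(y)<4G$ have total weight at most $CG^2/w$. By~\eqref{eq_support} and the Cauchy--Schwarz inequality, the expected number of bad bonds with $\delta\neq0$ is at most $C\bar r\tau^2/t^2$. Therefore
\[
W_w(s)\leq20\,G\,\E_\Q\Big[\sum_{y\text{ available}}\varphi_w(y)\Big]+\frac{CG^2}w+C\bar r\,\frac{\tau^2}{t^2}.
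\]
Since $G^2\leq\tau$, inequality~\eqref{eq_W_derivative} becomes
\[
W_w'(s)\leq-\frac3\tau W_w(s)+\frac Cw+C\bar r\,\frac\tau{t^2}.
\]
By~\eqref{eq_first_mismatch}, $W_w(s_1)\leq2\bar r(t-s_1)^2/t^2$. Integrating the derivative of $\tau^{-3}W_w$ gives the first bound in~\eqref{eq_decay} for $\tau\geq t^{1/10}$. At later times we use $W_w'\leq C/w$. The second bound follows from $\E_\Q\|\delta\|_1\leq W_w+Cw$ with $w=\sqrt{\bar\tau}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo_entropy}}
\noindent\textbf{Item 1.} In the second phase, $N$ has intensity one, and there are at most $\|\delta\|_1$ available bonds. By Proposition~\ref{prop_decay}, the contribution of this phase to~\eqref{eq_girsanov} for $N'$ is at most
\[
C\int_{t^{1/10}}^{2\alpha t}\frac{\log^2(t/\tau)}{\tau^2}\Big(\bar r\,\frac{\tau^2}{t^2}+\sqrt\tau\Big)\,d\tau\leq C\alpha\log^2(1/\alpha)\,\frac{\bar r}t+o(1).
\]
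Add twice~\eqref{eq_first_cost}. Choosing $\alpha$ small, then $q$ small, then $t$ large gives the bound on the cost. With $w=t^{1/5}$, the probability that $\delta_t(y)\neq0$ for some $y$ with $d(y)\geq w$ is at most
\[
W_w(t)\leq C\bar r\,t^{-9/5}+Ct^{-1/10}=o(1)\,\bar r/t .
\]

\noindent\textbf{Item 2.} We keep the same construction up to time $t-1$, and prescribe some clocks in the last unit of time. The following lemma is proved in Appendix~\ref{app_prescribe}.
\begin{lemm}\label{lemm_prescribe}
Let $h,g$ be height functions whose difference is integer valued and supported in a finite set $F$ of bonds. There is an event $\mathcal O$, depending on the clocks of $F$ during a unit time interval, with the following properties. On $\mathcal O$, the bonds of $F$ where $h=g$ do not ring, and the rings of the other bonds of $F$ transform $h$ into $g$. Moreover,
\[
-\log\Prob(\mathcal O)\leq|F|+C\sum_y|g(y)-h(y)|\log\big(2+|h(y)|+|g(y)|\big).
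\]
\end{lemm}
Below, $\eta,h,h',\delta$ are taken at time $t-1$. Let $a^-$ be the last particle of $\eta$ in $(-\infty,a]$, and let $b^+$ be its first hole in $[b,\infty)$. Then
\[
g=h+\one_{[a^-,a)}+\one_{[b,b^+)}\qquad\text{and}\qquad g'=g+u^*=h+\one_{[a^-,b^+)}
\]
are height functions. Let $n(y)=|g(y)-h(y)|+|g'(y)-h'(y)|$. Since $g'-h'=g-h-\delta$, we have $|\delta|\leq n\leq|\delta|+2(g-h)$. Let $F$ be the set of bonds within distance one of $\partial\cup\operatorname{supp}n$.

On $F$, let $N$ and $N'$ be Poisson clocks conditioned on the events $\mathcal O,\mathcal O'$ of the lemma for $(h,g)$ and $(h',g')$. Outside $F$, use common Poisson clocks. The sites of bonds outside $F$ carry no discrepancy and are not touched by the rings in $F$. Therefore $h'_t=h_t+u^*$.

By the chain rule and the convexity of relative entropy, the total cost increases by at most $\E_\Q[-\log\Prob(\mathcal O)-\log\Prob(\mathcal O')]$. With $\Theta(y)=4+|h(y)|+|h'(y)|$, this is at most
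\begin{equation}\label{eq_last_cost}
C+C\sum_y\E_\Q[n(y)\log\Theta(y)].
\end{equation}
All intensities before time $t-1$ are at most $2$, so $\Q(\Theta(y)>k)\leq e^{-ck}$ for $k\geq10t$. Across a run of $k$ equal sites, the height varies by at least $ck$. Hence $\Q(a-a^-\geq k)\leq e^{-ck}$ for $k\geq Ct$. For smaller $k$, Lemma~\ref{lemm_runs} bounds this probability by $4e^{-ck}+t^{-19}$. The same bounds hold for $b^+-b$. With~\eqref{eq_support}, we deduce
\[
\E_\Q\|n\|_1\leq\E_\Q\|\delta\|_1+C,\qquad\sum_y\Q(n(y)\neq0)^{1/2}\leq C\bar r .
\]
Split~\eqref{eq_last_cost} according to whether $\Theta(y)\leq10t$. If not, use $n\leq2\Theta$ and the Cauchy--Schwarz inequality. By Proposition~\ref{prop_decay}, \eqref{eq_last_cost} is at most
\[
C\log t\,\big(\bar r\,t^{-9/5}+t^{1/20}\big)+C\bar re^{-ct}=o(1)\big(r/t+t^{1/10}\big).
\]
Together with item 1, this proves item 2.\qed

\section{The scaling function and the inference problem}\label{sec_scaling}
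We first record a consequence of the entropy estimate.
\begin{lemm}\label{lemm_coarse}
Let $t\to\infty$ with $r/\xi_t\to x\in[0,\infty)$. Let $\hat h$ be the restriction of $h_t$ to a set of bonds at distance more than $t^{1/5}+1$ from $\{a,b\}$. Then, under $\Prob$, $\liminf\A(\hat h,\hat h+u^*)\geq e^{-x}$.
\end{lemm}
\begin{proof}
Apply item 1 of Theorem~\ref{theo_entropy} with $\epsilon\to0$ slowly. The event $E$ on which the heights match has probability $1-o(1)$. The mutual information between $N$ and $\one_E$ is at most $\operatorname{Ent}(\one_E)=o(1)$. Hence the cost of $N$ under $\Q(\cdot|E)$ is at most $(\HH(N)+o(1))/\Q(E)$, and likewise for $N'$. Now use~\eqref{eq_gibbs}, with $\pi$ the law of the restriction of $h'_t$ under $\Q(\cdot|E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo_main}, item 2}
It is enough to consider sequences along which $r/\xi_t\to x\in[0,\infty]$, and to show that $R_t(a,b)\to\chi e^{-x}$. The case $x=\infty$ follows from~\eqref{eq_main_bounds}. Note that $\A(\mu,\mu^{a\to b})$ is uniformly continuous in $\mu$ for the total variation distance.

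Suppose first that $r\leq10t^{1/5}$. Apply Lemma~\ref{lemm_exchange} to the exchange of $a$ and $b$, and then to that of $b$ and $a+1$. This gives
\[
R_t(a,b)=\mu_t\big(\eta(a)=1,\eta(b)=0\big)+o(1)=\chi+o(1).
\]

Suppose now that $r>10t^{1/5}$ and $x<\infty$. Let $n=\lfloor2t^{1/5}\rfloor$. Consider the two disjoint windows of $\bar n=2n+1$ sites centred at $a$ and $b$. Let $\hat h$ be the restriction of $h_t$ to the bonds not contained in a window. It encodes the configuration outside the windows and the numbers $k_a,k_b$ of particles inside them. Lemma~\ref{lemm_coarse}, and~\eqref{eq_upper} for the interval $[a+n,b-n)$, give
\begin{equation}\label{eq_coarse_limit}
\A(\hat h,\hat h+u^*)\to e^{-x}.
\end{equation}
Let $\bar\mu_t$ be the average of $\mu_t$ over all permutations of the sites within each window. Such a permutation is a product of at most $2\bar n$ transpositions, each of range at most $\bar n$. By Lemma~\ref{lemm_exchange}, the total variation distance between $\mu_t$ and $\bar\mu_t$ is $O(n^2/\sqrt t)=o(1)$.

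Under $\bar\mu_t$ and given $\hat h$, the configurations in the windows are uniform. Let $\hat\mu$ and $\hat\mu^-$ be the laws of $\hat h$ and $\hat h-u^*$. Counting the configurations with $\eta(a)=1$ and $\eta(b)=0$ yields
\[
\A(\bar\mu_t,\bar\mu_t^{a\to b})=\int\frac{\sqrt{k_a(\bar n-k_a+1)(\bar n-k_b)(k_b+1)}}{\bar n^2}\,\sqrt{d\hat\mu\,d\hat\mu^-}.
\]
By~\eqref{eq_liggett}, $k_a$ and $k_b$ have variance at most $\bar n$. So the integrand, which is bounded, tends to $\chi$ in $\hat\mu$-probability. The Cauchy--Schwarz inequality and~\eqref{eq_coarse_limit} conclude the proof.\qed

\subsection{Proof of Theorem~\ref{theo_inference}}
Let $\nu$ be the law of the vector $J=(J_t(y))_{a\leq y<b}$. Let $S$ be the sum of its coordinates and $Z=S/r$. Conservation of particles gives $Z=J_t(a)+U$. By Lemma~\ref{lemm_current}, $Z$ converges in law to $Z_x$.

Write $J+1$ for the vector with all coordinates raised by one. With $\theta=1/(4\chi t)$, define
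\[
\Psi_1(J)=\sqrt{\nu(J)}\,e^{-\theta S/2},\qquad\Psi_2(J)=\sqrt{\nu(J+1)}\,e^{\theta(S+r)/2}.
\]
By Lemma~\ref{lemm_current}, both have squared $\ell^2$ norm at most $e^x+o(1)$. Lemma~\ref{lemm_coarse}, applied to the endpoints $a-n$ and $b+n$ with $n=\lfloor2t^{1/5}\rfloor$, gives
\[
\langle\Psi_1,\Psi_2\rangle=e^{\theta r/2}\A(J,J+1)\geq e^x-o(1).
\]
Hence $\|\Psi_1-\Psi_2\|_2\to0$, and so $\|\Psi_1^2-\Psi_2^2\|_1\to0$. Set $\tilde\nu(J)=\nu(J)e^{4xZ^2}$. Multiplying by $e^{4xZ(Z+1)}$ and using $\theta r\to4x$, we obtain, for every fixed $K$,
\begin{equation}\label{eq_lan}
\sum_{J:\,|Z|\leq K}|\tilde\nu(J+1)-\tilde\nu(J)|\to0 .
\end{equation}

Observing $\eta_t|_B$ is the same as observing the orbit $\{J+k:k\in\Z\}$. On each orbit, let $\bar\nu$ be the value of $\tilde\nu$ at the point where $Z\in[-1/2,1/2)$. By~\eqref{eq_lan}, $\nu-\bar\nu e^{-4xZ^2}$ tends to $0$ in $\ell^1$ on $\{|Z|\leq K\}$. The set $\{|Z|>K\}$ has small mass for both terms when $K$ is large. For $\nu$ this is the tightness of $Z$. For the other term, it holds because the sum of $\bar\nu$ over the orbits is at most $e^x$. Therefore $\|\nu-\bar\nu e^{-4xZ^2}\|_1\to0$, which proves item 1.

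The integer nearest to $-U$ is a mode of $\pi_{x,U}$, so by item 1 it is an asymptotically optimal guess. Up to ties, it is correct exactly when $|Z|<1/2$. The probability of this event tends to $\Prob(|Z_x|<1/2)=\operatorname{erf}(\sqrt x)$, which proves item 2.

By Section~\ref{sec_upper}, $J_t(a)$ is almost surely a function of $\eta_t|_{(-\infty,a]}$, and also a function of $\eta_t|_{(a,\infty)}$. The conditional mutual information in item 3 is thus at least the conditional entropy of $J_t(a)$ given $\eta_t|_B$. The function $v\mapsto\operatorname{Ent}(\pi_{x,v})$ is continuous and $1$-periodic, and $U=Z$ modulo $1$. Item 3 follows from item 1 and the lower semicontinuity of entropy.\qed

\appendix
\section{Runs under the steered dynamics}\label{app_runs}
\begin{proof}[Proof of Lemma~\ref{lemm_runs}]
We only use that, for large $t$, the clocks have intensities $1+\beta_y(\sigma)$ with
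\begin{equation}\label{eq_beta}
|\beta_y(\sigma)|\leq\frac{\log^2t}{\max(t-\sigma,t^{1/10})}\leq\bar\beta:=t^{-1/10}\log^2t .
\end{equation}
We treat runs of particles of $\eta'$; the other cases are identical. For a set $A$ of $n$ sites, let $\phi_\sigma(A)=\E_\Q\prod_{z\in A}\eta'_\sigma(z)$. Let $A^y$ be the image of $A$ under the exchange of $y$ and $y+1$. At most $2n$ bonds have $A^y\neq A$, so
\[
\partial_\sigma\phi_\sigma(A)\leq(1+\bar\beta)\sum_y\big[\phi_\sigma(A^y)-\phi_\sigma(A)\big]+4n\bar\beta\,\phi_\sigma(A).
\]
Let $T=t^{1/20}$ and $T'=(1+\bar\beta)T$, so that $n\bar\beta T=o(1)$. Integrating over $[s-T,s]$ and using~\eqref{eq_liggett}, we get
\begin{equation}\label{eq_run_product}
\phi_s(I)\leq2\,\E_\Q\Big[\prod_{z\in I}p_{T'}\eta'_{s-T}(z)\Big].
\end{equation}
By Duhamel's formula, $p_{T'}\eta'_{s-T}(z)$ is the sum of $p_{s-T+T'}\zeta(z)=\rho+o(1)$, a drift term and a martingale. By~\eqref{eq_heat} and~\eqref{eq_beta}, the drift term is at most
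\[
C\log^2t\int_0^\infty\frac{d\sigma}{\sqrt\sigma\,\max(\sigma,t^{1/10})}=o(1).
\]
The martingale has jumps at most $C/T$, and its bracket is at most $C\int_T^\infty\|\nabla p_\sigma\|_2^2\,d\sigma\leq CT^{-1/2}$. The exponential martingale with parameter $\sqrt T$ then gives
\[
\Q\Big(p_{T'}\eta'_{s-T}(z)>\frac{1+\rho}2\Big)\leq Ce^{-c\sqrt T}.
\]
Inserting this in~\eqref{eq_run_product} gives $\phi_s(I)\leq2\big(\frac{1+\rho}2\big)^n+Cne^{-c\sqrt T}$, and the lemma follows.
\end{proof}

\section{Prescribing a change of height}\label{app_prescribe}
\begin{proof}[Proof of Lemma~\ref{lemm_prescribe}]
Let $\rho_*=\min(\rho,1-\rho)$. Choose disjoint subintervals $(I_n)_{n\in\Z}$ of the unit time interval, ordered as $\Z$, with $|I_n|=c/(1+n^2)$. For each bond $y$ and each level $k\in h(y)+\Z$, prescribe
\begin{itemize}
\item one ring of $y$ in $I_{\lfloor k/\rho_*\rfloor}$ if $h(y)<k\leq g(y)$;
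\item one ring of $y$ in $I_{\lfloor-k/\rho_*\rfloor}$ if $g(y)\leq k<h(y)$.
\end{itemize}
Different levels of one bond use different intervals. Let $\mathcal O$ be the event that these are exactly the rings in $F$. Its probability is $e^{-|F|}$ times the product of the lengths of the intervals used. This gives the stated bound.

We check by induction on time that the ring $(y,k)$ brings the height at $y$ to $k$. Consider an upward ring; the downward case is symmetric. Just before it, the height at $y$ is $k-1$. So the height at $y-1$ is $k-\rho$ or $k-\rho-1$, and the height at $y+1$ is $k-1+\rho$ or $k-2+\rho$. The ring raises the height at $y$ if both neighbours have the larger value.

Since $g(y)\geq k$, we have $g(y-1)\geq k-\rho$ and $g(y+1)\geq k-1+\rho$. A neighbour with the smaller value would therefore be below its target, and its upward ring at level $k-\rho$ or $k-1+\rho$ would still be pending. These levels are at most $k-\rho_*$, so that ring belongs to an earlier interval. This is a contradiction.
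\end{proof}

\end{document}
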